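\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}

\title{Chaos comparison and concentration of polynomials\\ for strongly Rayleigh measures\thanks{{\it Keywords\,}: strongly Rayleigh measures, determinantal point processes, Hanson--Wright inequality, Pisier inequality, $U$-statistics, convex order.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomials, with values in an arbitrary normed space, of a strongly Rayleigh random vector. We bound all their centered moments by those of decoupled Gaussian chaoses and, using a process that reveals the points one at a time, by those of decoupled Poisson chaoses with the same intensity. The constants depend only on the degree. This extends the polynomial concentration inequality of Adamczak and Polaczyk from conditioned Bernoulli vectors to all strongly Rayleigh measures. Consequences include the Hanson--Wright inequality, its sparse version, and a moment comparison for $U$-statistics of determinantal point processes.
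\end{abstract}

\section{Introduction}

\noindent This paper answers the question whether polynomials of strongly Rayleigh random vectors obey the Gaussian and Poissonian concentration inequalities known for independent variables. Specifically, we show that the fluctuations of a polynomial $F(X)$ are controlled by the expected derivatives of $F$, evaluated on independent Gaussian vectors or on independent symmetrized Poisson vectors. No condition is imposed on the number of sites, on the marginals, or on the normed space in which $F$ takes its values. The strongly Rayleigh class was introduced by Borcea, Br\"and\'en and Liggett \cite{BBL}. It contains weighted random spanning trees, determinantal measures with Hermitian kernel, and independent Bernoulli variables conditioned on their sum.

For real linear functions, comparison with independent sampling is classical; see Hoeffding \cite{Ho} and Shao \cite{Sh}. Pemantle and Peres \cite{PP} proved Gaussian concentration for functions of a strongly Rayleigh vector that are Lipschitz in the Hamming distance, and Hermon and Salez \cite{HS} derived this from a modified logarithmic Sobolev inequality. For matrix concentration we refer to \cite{KS}, \cite{AK} and \cite{Er}. Bounds of Lipschitz type use the largest increments of a function, and already for a quadratic form these can be much bigger than the typical ones.

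The bounds one expects for polynomials are those of Lata\l a \cite{La} for Gaussian chaos, which Adamczak and Wolff \cite{AW} extended to independent subgaussian variables and to measures with a logarithmic Sobolev inequality. Adamczak and Polaczyk \cite{AP} obtained them for Bernoulli variables conditioned on their sum. Their method needs a rapidly mixing dynamics in which every site is updated at a bounded rate, and they constructed one for that family only. To our knowledge the general strongly Rayleigh case has remained open, even in degree two. When the marginals are small one wants in addition bounds that reflect this, such as those of Gin\'e, Lata\l a and Zinn \cite{GLZ}, Houdr\'e and Reynaud-Bouret \cite{HR} and Adamczak \cite{Ad} for independent samples and Poisson processes.

We avoid constructing a dynamics of this kind. A multi-affine polynomial is unchanged on average when centered noise is added to its variables, so $X$ may be replaced by a noisy version of it. For that version we prove a first order inequality in the convex order, of the type found by Pisier \cite{Pi} for the Gaussian measure (see \cite{IVV} for the discrete cube), and we iterate it as in \cite{AW}. With Gaussian noise the argument is short, and the smoothing step is familiar from \cite{BB} and \cite{ES}. Most of the work concerns the case where the noise is a random thinning. There we use the process behind the field dynamics of \cite{CFYZ} and the negative fields localization of \cite{CE}; compare also \cite{KL}. Gradients are carried along this process by a random matrix, in the manner of Bismut \cite{Bi}. The main point is that negative correlation bounds both the columns and the rows of this matrix on every trajectory.

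Writing SR for the strong Rayleigh property, the results fit into the scheme
\begin{equation}
\textrm{Lata\l a tails}\ \Longleftarrow\ \textrm{GC}\ \overset{\textrm{Conv}}{\Longleftarrow}\ \textrm{SR}\ \overset{\textrm{Rev}}{\Longrightarrow}\ \textrm{PC}\ \Longrightarrow\ \textrm{Bernstein tails}.
\end{equation}
Here GC and PC denote the comparison with Gaussian and with Poisson chaos, Conv indicates a Gaussian convolution, and Rev indicates the use of the revealing process.

Section~\ref{s-prel} fixes the notation and states the properties of the revealing process. Section~\ref{s-gauss} treats the left half of the scheme, including the Hanson--Wright inequality. The right half is the subject of Section~\ref{s-poisson}, whose main result is Theorem~\ref{poisson}. The properties of the revealing process are verified in Section~\ref{s-proofs}. We close with applications to spanning trees and to determinantal processes in the continuum, and with two questions that we do not resolve.

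\section{Preliminaries, the revealing process}\label{s-prel}

We identify a subset of $[n]=\{1,\dots,n\}$ with its indicator vector, and write $A+j$ for $A\cup\{j\}$. Inequalities between vectors are meant coordinatewise.

\begin{defn}
A random vector $X\in\{0,1\}^n$ is strongly Rayleigh if its generating polynomial $\E\prod_i z_i^{X_i}$ does not vanish when all $z_i$ have positive imaginary part. It is homogeneous if $|X|=\sum_i X_i$ is almost surely constant.
\end{defn}

We always write $p=\E X$. The following facts are proved in \cite{BBL}.
\begin{enumerate}
\item[(a)] The strong Rayleigh property is preserved by conditioning on $X_i=1$, by deleting coordinates, and by tilting the law with a factor $e^{\langle h,x\rangle}$, $h\in\R^n$.
\item[(b)] Distinct coordinates of a strongly Rayleigh vector have non-positive covariance.
\item[(c)] Every strongly Rayleigh vector in $\{0,1\}^n$ has the law of the first $n$ coordinates of a homogeneous strongly Rayleigh vector in $\{0,1\}^{2n}$.
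\end{enumerate}
The $\theta$-thinning of $X$ keeps each point of $X$ independently with probability $\theta\in(0,1]$. This replaces $z_i$ by $1-\theta+\theta z_i$, and so it also preserves the strong Rayleigh property.

By a polynomial we mean a multi-affine map $F\colon\R^n\to E$ into a real normed space, which we may take to be finite dimensional. On $\{0,1\}^n$ multi-affinity is no restriction, since $x_i^2=x_i$. We regard the derivative $D^kF(x)$ as a $k$-linear map, denote its values by $D^kF(x)[v_1,\dots,v_k]$, and put
\[
F_k=\E\, D^kF(X).
\]
If the coordinates of $Y$ are conditionally independent given $X$ and $\E[Y\mid X]=X$, then
\begin{equation}\label{noise}
\E[F(Y)\mid X]=F(X),\qquad \E\,D^kF(Y)=F_k .
\end{equation}

For integrable random vectors, $U\preceq V$ means that $\E\Phi(U)\le\E\Phi(V)$ for all convex $\Phi$. It is enough to test smooth Lipschitz convex functions. The relation is preserved by linear maps, and it holds when $U$ is a conditional expectation of $V$. It implies $\|U\|_q\le\|V\|_q$ for $q\ge1$, where $\|U\|_q=(\E\|U\|^q)^{1/q}$.

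For $\lambda\in[0,\infty)^n$ let $\xi_\lambda$ be a vector with independent coordinates, the $j$-th being the difference of two independent Poisson variables of mean $\lambda_j$. Gaussian and Poisson vectors appearing in a formula are independent of each other and of all other variables.

\subsection{The revealing process and its gradient equation}

Let $X$ be strongly Rayleigh and homogeneous, with $|X|=r$. Take standard exponential variables $\tau_1,\dots,\tau_n$, independent of each other and of $X$, and set
\[
T_s=\{i\in X:\tau_i\le s\},\qquad 0\le s\le\sigma:=\log2 .
\]
Thus $T_\sigma$ is the $\frac12$-thinning of $X$. The possible states are the sets $A$ with $\PP(A\subset X)>0$. For such a set define the vector $b(A)$ and the matrix $N(A)$ by
\[
b_j(A)=\PP(j\in X\setminus A\mid A\subset X),\qquad
N_{jk}(A)=\begin{cases}b_j(A)-b_j(A+k)&\text{if }b_k(A)>0,\\ 0&\text{otherwise.}\end{cases}
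\]
Along a trajectory, let $R(s,t)$ be the matrix solution of
\begin{equation}\label{ode}
\partial_tR(s,t)=R(s,t)\big(I-N(T_t)\big),\qquad R(s,s)=I .
\end{equation}
Finally, for an $E$-valued function $g$ of the state, put
\[
u_s(A)=\E[g(T_\sigma)\mid T_s=A],\qquad \phi_j(s,A)=b_j(A)\big(u_s(A+j)-u_s(A)\big),
\]
with $\phi_j(s,A)=0$ if $b_j(A)=0$. The next theorem collects everything we need about these objects. Its proof is postponed to Section~\ref{s-proofs}.

\begin{thm}\label{reveal}
\begin{enumerate}
\item[(i)] Given $(T_t)_{t\le s}$ with $T_s=A$, the law of $X$ is its law conditioned on $A\subset X$. The process $(T_s)$ is Markov, and it jumps from $A$ to $A+k$ at rate $b_k(A)$.
\item[(ii)] The vector $b(T_s)$ is non-increasing in $s$, and $b(T_0)=p$. The matrix $N(A)$ has non-negative entries and column sums at most one, and $N(A)b(A)=b(A)$.
\item[(iii)] $X-p\preceq3\,\xi_p$.
\item[(iv)] Let $Z(s)=X-T_s-b(T_s)$. Then
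\[
\E[g(T_\sigma)\mid X]-\E g(T_\sigma)=\int_0^\sigma\E[W_s\mid X]\,ds,\qquad
W_s=\sum_{j:\,b_j(T_s)>0}\frac{Z_j(s)}{b_j(T_s)}\,\phi_j(s,T_s).
\]
\item[(v)] $\phi_j(s,T_s)=\E\big[\sum_kR_{jk}(s,\sigma)\,\phi_k(\sigma,T_\sigma)\,\big|\,T_s\big]$.
\item[(vi)] On every trajectory, for all $k$ and all $j$ respectively,
\[
\sum_j|R_{jk}(s,\sigma)|\le e^{2(\sigma-s)},\qquad
\sum_k|R_{jk}(s,\sigma)|\,b_k(T_\sigma)\le e^{2(\sigma-s)}\,b_j(T_s).
\]
\end{enumerate}
\end{thm}

\section{Gaussian chaos and the Hanson--Wright inequality}\label{s-gauss}

\subsection{Moments of Gaussian chaos}

Let $G,G',G_1,G_2,\dots$ be standard Gaussian vectors in $\R^n$. We identify a real $k$-linear form $A$ with its array of coefficients $(a_{\mathbf i})_{\mathbf i\in[n]^k}$. For a partition $\J$ of $[k]$ with $|\J|$ blocks, set
\[
\|A\|_\J=\sup\Big\{\sum_{\mathbf i}a_{\mathbf i}\prod_{J\in\J}x^J_{\mathbf i_J}\ :\ \sum_{\mathbf i_J}\big(x^J_{\mathbf i_J}\big)^2\le1\text{ for all }J\in\J\Big\},
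\]
where $\mathbf i_J=(i_l)_{l\in J}$. For $k=2$ these are the Hilbert--Schmidt norm and the operator norm. Lata\l a's theorem \cite{La} gives, for $q\ge2$,
\begin{equation}\label{latala}
\|A[G_1,\dots,G_k]\|_q\le C_k\sum_\J q^{|\J|/2}\|A\|_\J .
\end{equation}
Here and below $C_k$ and $c_k$ are positive constants depending only on $k$.

\subsection{Pisier's inequality}

Pisier \cite[Theorem 2.2]{Pi} proved that a locally Lipschitz map $H\colon\R^n\to E$ with derivative of polynomial growth satisfies
\[
H(G)-\E H(G)\preceq\tfrac\pi2\,DH(G)[G'].
\]
Suppose that $Y$ has a density $e^{-V}$ with $D^2V\ge\frac14I$. By Caffarelli's contraction theorem \cite{Ca}, $Y$ has the law of $\Psi(G)$ for a $2$-Lipschitz map $\Psi$. If a matrix $M$ has norm at most $2$, then $MG'\preceq2G'$, as one sees by adding an independent Gaussian vector of covariance $4I-MM^{T}$. Taking $H=F\circ\Psi$ we obtain, for every polynomial $F$,
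\begin{equation}\label{gpisier}
F(Y)-\E F(Y)\preceq\pi\,DF(Y)[G'].
\end{equation}

\subsection{Comparison with Gaussian chaos}

\begin{thm}\label{gauss}
Let $X$ be strongly Rayleigh and let $F\colon\R^n\to E$ be a polynomial of degree $d$. Then for every $q\ge1$
\begin{equation}\label{gcomp}
\|F(X)-\E F(X)\|_q\le\sum_{k=1}^d\pi^k\,\|F_k[G_1,\dots,G_k]\|_q .
\end{equation}
If $F$ is real valued, then for all $t>0$
\begin{equation}\label{gtail}
\PP\big(|F(X)-\E F(X)|\ge t\big)\le2\exp\Big(-c_d\min_{1\le k\le d}\min_\J\Big(\frac t{\|F_k\|_\J}\Big)^{2/|\J|}\Big).
\end{equation}
\end{thm}

\begin{proof}
The covariance matrix of a homogeneous strongly Rayleigh vector has zero row sums, diagonal entries at most $\frac14$, and non-positive entries off the diagonal. Its norm is therefore at most $\frac12$. By (a) and (c) the same bound holds for every tilt of $X$. In particular, $\Lambda(h)=\log\E e^{\langle h,X\rangle}$ satisfies
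\begin{equation}\label{semilog}
D^2\Lambda(h)\le I\qquad\text{for all }h\in\R^n .
\end{equation}
Let $Y=X+\sqrt2\,G$. Since $X_i^2=X_i$, the density of $Y$ is $e^{-V}$ with
\[
V(y)=\tfrac14\langle y,y\rangle-\Lambda\big(\tfrac12y-\tfrac14(1,\dots,1)\big)+\text{const}.
\]
Hence $D^2V\ge\frac12I-\frac14I$, and \eqref{gpisier} applies to $Y$.

Put $a_k=\|D^kF(Y)[G_1,\dots,G_k]\|_q$, so that $a_{d+1}=0$. By \eqref{noise} and \eqref{gpisier}, the left side of \eqref{gcomp} is at most $\pi a_1$. Next fix $G_1,\dots,G_k$ and apply \eqref{gpisier} to the polynomial $D^kF(\cdot)[G_1,\dots,G_k]$, whose mean is $F_k[G_1,\dots,G_k]$ by \eqref{noise}. This gives
\[
a_k\le\|F_k[G_1,\dots,G_k]\|_q+\pi a_{k+1},
\]
and \eqref{gcomp} follows. The bound \eqref{gtail} results from \eqref{gcomp}, \eqref{latala} and Markov's inequality, with $q$ a small multiple of the minimum in \eqref{gtail}. If this $q$ is below $2$, the bound is trivial for small $c_d$.
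\end{proof}

Inequality \eqref{gtail} is the one proved in \cite{AP} for conditioned Bernoulli vectors. In degree two it reads as follows.

\begin{cor}
Let $X$ be strongly Rayleigh, let $A$ be a real symmetric matrix, and put $Q=\langle A(X-p),X-p\rangle$. There is a universal constant $c>0$ such that
\[
\PP(|Q-\E Q|\ge t)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|A\|_{HS}^2},\frac t{\|A\|_{op}}\Big\}\Big),\qquad t>0 .
\]
\end{cor}

\begin{proof}
We have $(X_i-p_i)^2=(1-2p_i)X_i+p_i^2$. So $Q=F(X)$ for a multi-affine $F$ with $F_1=((1-2p_i)a_{ii})_i$ and $F_2=2(A-\operatorname{diag}A)$. The Euclidean norms of $F_1$ and $F_2$ are at most $2\|A\|_{HS}$, and $\|F_2\|_{op}\le4\|A\|_{op}$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{gauss} uses only \eqref{semilog}, which is the semi-log-concavity of \cite{ES}. If the generating polynomial is log-concave on $(0,\infty)^n$, then $D^2\Lambda\le\operatorname{diag}(\nabla\Lambda)\le I$. By \cite{AOV} the theorem therefore also holds for a uniform basis of any matroid.
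\end{rem}

\section{Poisson chaos and Bernstein inequalities}\label{s-poisson}

The norms in \eqref{gtail} give all sites the same weight, however rarely they are occupied. This is wasteful for sparse samples and gives nothing in a continuum limit. We now prove a comparison in which site $j$ has weight $p_j$.

\subsection{Symmetrized Poisson vectors}

The following lemma takes the place of the relation $MG'\preceq2G'$.

\begin{lem}\label{contr}
Let $\lambda,\lambda'\in[0,\infty)^n$, and let $S$ be a real matrix such that
\[
\sum_k|S_{kj}|\le1\quad\text{for all }j,\qquad\sum_j|S_{kj}|\,\lambda_j\le\lambda'_k\quad\text{for all }k.
\]
Then $S\xi_\lambda\preceq\xi_{\lambda'}$. In particular $\xi_\lambda\preceq\xi_{\lambda'}$ when $\lambda\le\lambda'$.
\end{lem}

\begin{proof}
View $\xi_\lambda$ as the net charge of a Poisson configuration of particles with charges $\pm1$. Independently move each particle from its site $j$ to the site $k$ with probability $|S_{kj}|$, multiplying its charge by the sign of $S_{kj}$, and delete it with the remaining probability. Given the original configuration, the new net charge has mean $S\xi_\lambda$. By the marking theorem for Poisson processes it has the law of $\xi_{\lambda''}$, where $\lambda''_k=\sum_j|S_{kj}|\lambda_j$. It remains to add an independent copy of the centered vector $\xi_{\lambda'-\lambda''}$.
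\end{proof}

\subsection{A Pisier inequality for strongly Rayleigh vectors}

\begin{prop}\label{ppisier}
Let $X$ be strongly Rayleigh, and let $Y$ be twice its $\frac12$-thinning. Then every polynomial $F\colon\R^n\to E$, of any degree, satisfies
\[
F(X)-\E F(X)\preceq9\,DF(Y)[\xi_p].
\]
\end{prop}

\begin{proof}
By (c) we may assume that $X$ is homogeneous. Indeed, $F$ does not depend on the added coordinates, so they appear on neither side. Apply Theorem~\ref{reveal} with $g(A)=F(2A)$. By \eqref{noise} and part (iv),
\begin{equation}\label{repr}
F(X)-\E F(X)=\int_0^\sigma\E[W_s\mid X]\,ds .
\end{equation}
Since $F$ is affine in each variable,
\begin{equation}\label{terminal}
\phi_k(\sigma,A)=2\,b_k(A)\,\partial_kF(2A).
\end{equation}

Fix $s\in[0,\sigma]$. Let $(T'_t)_{s\le t\le\sigma}$ be a copy of the Markov process of part (i), started at $T'_s=T_s$ and conditionally independent of $X$ given $T_s$. Then $Y'=2T'_\sigma$ has the law of $Y$. Let $R'$ be the matrix $R(s,\sigma)$ computed along $T'$, and define
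\[
S_{kj}=\frac{b_k(T'_\sigma)\,R'_{jk}}{b_j(T_s)}\quad\text{if }b_j(T_s)>0,\qquad S_{kj}=0\quad\text{otherwise}.
\]
By part (v) and \eqref{terminal},
\begin{equation}\label{Ws}
W_s=\E\big[\,2\,DF(Y')[SZ(s)]\ \big|\ X,T_s\big].
\end{equation}
Parts (vi) and (ii) show that
\begin{equation}\label{Sbounds}
\sum_k|S_{kj}|\le e^{2(\sigma-s)},\qquad
\sum_j|S_{kj}|\,b_j(T_s)\le e^{2(\sigma-s)}b_k(T'_\sigma)\le e^{2(\sigma-s)}p_k .
\end{equation}

Now condition on the whole trajectory $T'$, and write $A=T'_s$. This fixes $Y'$ and $S$, while $X$ has its law conditioned on $A\subset X$. By (a), the vector $X-A$ is then homogeneous and strongly Rayleigh, with mean $b(A)$. Part (iii), applied to this vector, gives $Z(s)\preceq3\xi_{b(A)}$ under the conditional law. By \eqref{Sbounds} and Lemma~\ref{contr},
\[
SZ(s)\preceq3S\xi_{b(A)}\preceq3e^{2(\sigma-s)}\xi_p .
\]
We apply the linear map $2DF(Y')$, average over $T'$ and use \eqref{Ws}. The outcome is
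\[
W_s\preceq w(s)\,DF(Y)[\xi_p],\qquad w(s)=6e^{2(\sigma-s)} .
\]
As $\sigma=\log2$, we have $\int_0^\sigma w(s)\,ds=9$. For convex $\Phi$, Jensen's inequality and \eqref{repr} now yield
\[
\E\Phi\big(F(X)-\E F(X)\big)\le\int_0^\sigma\frac{w(s)}9\,\E\Phi\Big(\frac{9W_s}{w(s)}\Big)\,ds\le\E\Phi\big(9\,DF(Y)[\xi_p]\big).\qedhere
\]
\end{proof}

\subsection{Comparison with Poisson chaos}

Let $\xi^1,\xi^2,\dots$ be independent copies of $\xi_p$. For a real $k$-linear form $A$, a possibly empty set $I\subset[k]$ and a partition $\J$ of $I$, define
\[
\|A\|_{I,\J}=\max_{\mathbf i_{[k]\setminus I}}\Big\|\Big(a_{\mathbf i}\prod_{l\in I}\sqrt{p_{i_l}}\Big)_{\mathbf i_I}\Big\|_\J .
\]
For $I=\emptyset$ this is $\max|a_{\mathbf i}|$. Adamczak's inequality \cite{Ad} states that for $q\ge2$
\begin{equation}\label{adam}
\|A[\xi^1,\dots,\xi^k]\|_q\le C_k\sum_{I,\J}q^{|\J|/2+k-|I|}\|A\|_{I,\J}.
\end{equation}
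(This is the bound of \cite{Ad} for bounded canonical decoupled $U$-statistics. One applies it to $m$ independent vectors equal to each of $\pm e_j$ with probability $p_j/m$ and to zero otherwise, and lets $m\to\infty$.)

\begin{thm}\label{poisson}
Let $X$ be strongly Rayleigh and let $F\colon\R^n\to E$ be a polynomial of degree $d$.
\begin{enumerate}
\item[(i)] For every $q\ge1$,
\begin{equation}\label{pcomp}
\|F(X)-\E F(X)\|_q\le\sum_{k=1}^d9^k\,2^{k(k-1)/2}\,\|F_k[\xi^1,\dots,\xi^k]\|_q .
\end{equation}
\item[(ii)] If $F$ is real valued, then for all $t>0$
\begin{equation}\label{ptail}
\PP\big(|F(X)-\E F(X)|\ge t\big)\le2\exp\Big(-c_d\min_{1\le k\le d}\min_{I,\J}\Big(\frac t{\|F_k\|_{I,\J}}\Big)^{\frac2{|\J|+2(k-|I|)}}\Big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $X^{(k)}$ be the $2^{-k}$-thinning of $X$ and put $Y_k=2^kX^{(k)}$. The vector $X^{(k)}$ is strongly Rayleigh with mean $2^{-k}p$, and its $\frac12$-thinning has the law of $X^{(k+1)}$. For a polynomial $H$, apply Proposition~\ref{ppisier} to $X^{(k)}$ and the map $x\mapsto H(2^kx)$. Using \eqref{noise} and $\xi_{2^{-k}p}\preceq\xi_p$ we get
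\begin{equation}\label{step}
H(Y_k)-\E H(X)\preceq9\cdot2^k\,DH(Y_{k+1})[\xi_p],\qquad k\ge0 .
\end{equation}

Put $a_k=\|D^kF(Y_k)[\xi^1,\dots,\xi^k]\|_q$, so that $a_{d+1}=0$. The case $k=0$, $H=F$ of \eqref{step} bounds the left side of \eqref{pcomp} by $9a_1$. For $k\ge1$ we fix $\xi^1,\dots,\xi^k$ and take $H=D^kF(\cdot)[\xi^1,\dots,\xi^k]$. Then
\[
a_k\le\|F_k[\xi^1,\dots,\xi^k]\|_q+9\cdot2^k\,a_{k+1},
\]
which gives (i). Part (ii) follows from (i), \eqref{adam} and Markov's inequality, as in the proof of Theorem~\ref{gauss}.
\end{proof}

\begin{rem}
Let $A$ be symmetric with zero diagonal, and $Q=\langle A(X-p),X-p\rangle$. Then $F_1=0$ and $F_2=2A$. With $B=(\sqrt{p_i}\,a_{ij}\sqrt{p_j})$ and $v^2=\max_i\sum_ja_{ij}^2p_j$, inequality \eqref{ptail} becomes the sparse Hanson--Wright inequality
\[
\PP(|Q-\E Q|\ge t)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|B\|_{HS}^2},\ \frac t{\|B\|_{op}},\ \Big(\frac tv\Big)^{2/3},\ \Big(\frac t{\max|a_{ij}|}\Big)^{1/2}\Big\}\Big).
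\]
These are the four regimes found in \cite{GLZ} for independent variables.
\end{rem}

\section{Properties of the revealing process}\label{s-proofs}

In this section $A$ is a possible state and $m=r-|A|$. We omit the argument $A$ when no confusion can arise. Put $w_{jk}=\PP(j,k\in X\setminus A\mid A\subset X)$ for $j\ne k$, and $w_{jj}=0$. Then $w$ is symmetric, and $w_{jk}=b_k\,b_j(A+k)$ whenever $b_k>0$. Homogeneity gives
\begin{equation}\label{sums}
\sum_kb_k=m,\qquad\sum_kw_{jk}=(m-1)\,b_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{reveal} (i)]
Consider a trajectory on $[0,s]$ that ends at $A$. Given $X=x$, its likelihood is zero unless $A\subset x$, and in that case it equals $e^{-s(r-|A|)}\prod_{i\in A}e^{-\tau_i}$. This does not depend on $x$, which proves the first claim. Given $X$ and the past, each point of $X\setminus A$ appears at rate one. Averaging over $X$ gives the rates $b_k(A)$.
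\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal} (ii)]
Let $b_k>0$. Facts (a) and (b) give $b_j(A+k)\le b_j(A)$ for $j\ne k$, and $b_k(A+k)=0$. Thus $b(T_s)$ is non-increasing, starting from $b(\emptyset)=p$, and $N$ has non-negative entries. By \eqref{sums} the $k$-th column of $N$ sums to $m-(m-1)=1$. The columns with $b_k=0$ vanish. Finally $N_{jk}b_k=b_jb_k-w_{jk}$ for all $j$ and $k$, and summation over $k$ gives $(Nb)_j=b_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal} (iii)]
Let $a(s)=1-e^{s-\sigma}\in[0,\frac12]$ and
\[
M_s=\tfrac23\big(T_s+a(s)\,b(T_s)-\tfrac12p\big).
\]
Then $M_0=0$ and $3\,\E[M_\sigma\mid X]=X-p$. It therefore suffices to show that $M_\sigma\preceq\xi_p$.

At rate $b_k$ the process $M$ jumps by
\[
J_k=\tfrac23\,e_k+\tfrac23\,a\sum_jN_{jk}\,(-e_j).
\]
Between jumps its velocity is $-\frac23(1-a)b$, which equals $-\sum_kb_kJ_k$ because $Nb=b$.

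Let $\Phi$ be smooth, Lipschitz and convex, and put $v_s(y)=\E\Phi(y+\xi_{(\sigma-s)p})$. For fixed $s$ and $y$, the function
\[
B(h)=v_s(y+h)-v_s(y)-\langle\nabla v_s(y),h\rangle
\]
is convex and non-negative, and $B(0)=0$. We have $\partial_sv_s(y)=-\sum_jp_j(B(e_j)+B(-e_j))$. The drift of $v_s(M_s)$ at $M_s=y$ is thus
\[
\sum_kb_kB(J_k)-\sum_jp_j\big(B(e_j)+B(-e_j)\big).
\]
The coefficients of $e_k$ and of the vectors $-e_j$ in $J_k$ are non-negative, and they add up to at most $\frac23(1+a)\le1$. By convexity and $Nb=b$,
\[
\sum_kb_kB(J_k)\le\tfrac23\sum_kb_kB(e_k)+\tfrac23\,a\sum_jb_jB(-e_j).
\]
Since $b\le p$, the drift is non-positive. Hence $\E\Phi(M_\sigma)\le v_0(0)=\E\Phi(\xi_{\sigma p})$. As $\sigma<1$, Lemma~\ref{contr} gives $\xi_{\sigma p}\preceq\xi_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal} (iv)]
Let $Lf(A)=\sum_kb_k(A)(f(A+k)-f(A))$ be the generator of the process, so that $\partial_su_s=-Lu_s$. Conditionally on $X$, the process adds the point $j$ at rate $(X-T_s)_j$ instead. Almost surely this rate vanishes whenever $b_j(T_s)=0$. Therefore
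\[
\frac d{ds}\E[u_s(T_s)\mid X]=\E\Big[\sum_{j:\,b_j(T_s)>0}Z_j(s)\big(u_s(T_s+j)-u_s(T_s)\big)\,\Big|\,X\Big]=\E[W_s\mid X].
\]
We integrate over $[0,\sigma]$ and note that $u_\sigma=g$ and $u_0(\emptyset)=\E g(T_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal} (v)]
We first establish the gradient equation
\begin{equation}\label{grad}
(\partial_s+L)\phi_j=\sum_kN_{jk}\phi_k-\phi_j .
\end{equation}
If $b_j(A)=0$, then $b_j$ vanishes at all later states by (ii), and both sides are zero. Assume that $b_j(A)>0$. In the following sums $k$ runs over the sites with $b_k>0$, and terms with a zero coefficient are omitted. From $\partial_su=-Lu$ and from the definition of $L$,
\begin{align*}
\partial_s\phi_j&=-\sum_kw_{jk}\big(u(A+j+k)-u(A+j)\big)+b_j\sum_k\phi_k,\\
L\phi_j&=\phantom{-}\sum_kw_{jk}\big(u(A+j+k)-u(A+k)\big)-m\phi_j .
\end{align*}
On adding these, the terms $u(A+j+k)$ cancel. By \eqref{sums}, what is left of the two sums is
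\[
\sum_kw_{jk}\big(u(A+j)-u(A+k)\big)=(m-1)\phi_j-\sum_kb_j(A+k)\,\phi_k .
\]
This proves \eqref{grad}.

The matrix $R(s,t)$ is bounded, adapted and absolutely continuous in $t$. By \eqref{ode} and \eqref{grad}, the process $t\mapsto R(s,t)\phi(t,T_t)$ has drift $R(I-N)\phi+R(N-I)\phi=0$. It is therefore a martingale in the filtration of $T$, and (v) follows by comparing the times $t=s$ and $t=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal} (vi)]
Write $N_t=N(T_t)$. The solution of \eqref{ode} is
\[
R(s,\sigma)=e^{\sigma-s}\sum_{l\ge0}(-1)^l\int_{s<t_1<\dots<t_l<\sigma}N_{t_1}\cdots N_{t_l}\,dt_1\cdots dt_l .
\]
By (ii), each product $N_{t_1}\cdots N_{t_l}$ has non-negative entries and column sums at most one. Moreover, for $t\le t'$,
\[
N_t\,b(T_{t'})\le N_t\,b(T_t)=b(T_t).
\]
Using this $l$ times, from right to left, we find that $N_{t_1}\cdots N_{t_l}\,b(T_\sigma)\le b(T_s)$. The volumes of the simplices add up to $e^{\sigma-s}$, and both estimates follow.
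\end{proof}

\section{Applications, comments and questions}

Suppose that $F$ has non-negative real coefficients. By (c) and Theorem~\ref{reveal} (ii) we have $\PP(A\subset X)\le\prod_{i\in A}p_i$, and hence $0\le F_k\le D^kF(p)$ entrywise. The norms in \eqref{gtail} and \eqref{ptail} are monotone on non-negative arrays, so $F_k$ may be replaced there by $D^kF(p)$. The resulting bounds involve only the marginals, and they control both tails around the true mean. For instance, they apply to the number of copies of a fixed forest in a weighted random spanning tree of any finite connected graph. In that case $p_e$ is the weight of the edge $e$ times its effective resistance. Since $E$ is arbitrary in \eqref{gcomp} and \eqref{pcomp}, these comparisons also cover matrix polynomials in the operator norm and suprema over families of polynomials.

The constants in Theorem~\ref{poisson} do not depend on $n$, which allows us to pass to the continuum. Let $\X$ be a determinantal point process on a locally compact Polish space, with a Hermitian, locally trace class kernel $0\le K\le I$. Assume that its intensity measure $\lambda$ has no atoms, and let $\alpha_m$ be its $m$-th factorial moment measure. For bounded, symmetric, measurable and compactly supported kernels $h_1,\dots,h_d$ with values in a finite dimensional normed space, put
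\[
U=\sum_{m=1}^d\ \sum_{\substack{x_1,\dots,x_m\in\X\\ \text{distinct}}}h_m(x_1,\dots,x_m),\qquad
U_k(x)=\sum_{m=k}^d\frac{m!}{(m-k)!}\int h_m(x,y)\,\alpha_{m-k}(dy),
\]
where $x=(x_1,\dots,x_k)$ and the term $m=k$ is $k!\,h_k(x)$. Let $\eta_1,\eta_2,\dots$ be independent, each being the difference of two independent Poisson processes of intensity $\lambda$.

\begin{cor}
For every $q\ge1$,
\[
\|U-\E U\|_q\le\sum_{k=1}^d9^k\,2^{k(k-1)/2}\,\Big\|\int U_k\,d\eta_1\cdots d\eta_k\Big\|_q .
\]
\end{cor}

\begin{proof}
Let $B_1,\dots,B_l$ be disjoint, relatively compact Borel sets with union $B$. Assume first that each $h_m$ is constant on every product of $m$ distinct sets $B_a$, and zero elsewhere. Then $U=P(\X(B_1),\dots,\X(B_l))$ for a multi-affine $P$, and the values of $U_k$ are the expected $k$-th derivatives of $P$.

We use the transference argument described in \cite{Ly}. Choose an orthonormal basis of each $L^2(B_a)$. The matrix of $K$ in the union of these bases defines a determinantal process on a countable set, which is divided into $l$ blocks. Its block counts have the same joint law as the variables $\X(B_a)$, because both have the generating function $\det(I+\sum_a(z_a-1)1_{B_a}K1_B)$. The restriction of this process to its first $n$ sites is strongly Rayleigh \cite{BBL}. Apply \eqref{pcomp} to $P$ evaluated at the block counts of the restriction, and let $n\to\infty$. The counts increase to limits with finite moments of all orders. The block sums of $\xi_p$ are symmetrized Poisson variables whose parameters increase to $\lambda(B_a)$. This proves the claim for such kernels.

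Since $\lambda$ has no atoms, a general $h_m$ is a $\lambda^{\otimes m}$-almost everywhere limit of uniformly bounded symmetric kernels of this type, supported in a fixed compact set. By Hadamard's inequality $\alpha_m\le\lambda^{\otimes m}$. Both sides therefore converge, by dominated convergence.
\end{proof}

Two questions are not answered by our arguments. The first is whether $\xi_p$ in \eqref{pcomp} can be replaced by a vector of independent symmetrized Bernoulli variables with parameters $p_j$. Up to constants, such an inequality would contain both Theorem~\ref{gauss} and Theorem~\ref{poisson}. Our proof loses the boundedness of the coordinates in Lemma~\ref{contr}, where several particles may be sent to the same site.

The second concerns Talagrand's convex distance inequality, which is also proved in \cite{AP} for conditioned Bernoulli vectors. We do not obtain it for general strongly Rayleigh measures. Proposition~\ref{ppisier} holds in every degree, but it evaluates the multi-affine extension of a function outside the unit cube, and for a convex Lipschitz function we have no control of that extension.

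\end{document}
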